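\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ww}{\mathfrak w}
\newcommand{\cG}{\mathcal G}
\newcommand{\HS}{\mathrm{HS}}

\title{\textbf{Local Fourth Moment Theorems and Monochromatic Subgraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent\textbf{Abstract}: Fourth moment theorems give central limit theorems for polynomial statistics of independent random variables. We show that the same kind of hypothesis determines the distribution on the finest scales. First, we prove a local version of de Jong's theorem for statistics of any fixed order in arbitrary independent variables. If the Hoeffding components satisfy de Jong's conditions and a spacing condition at a polylogarithmic rate, the statistic is Gaussian down to the size of a single top-order summand, up to logarithms. Second, we deduce a local limit theorem for the number of monochromatic copies of any fixed graph in a randomly colored graph, for any number $c\ge3$ of colors, under an explicit counting condition. Third, for homogeneous sums with polynomially small influences we remove the rate. In particular, for such sums over the edges of a uniform hypergraph, convergence of the fourth moment is \emph{equivalent} to the local limit theorem on the integers.}

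\section{Introduction and Main Results}

Let $G_n$ be a simple graph on the vertex set $[n]=\{1,\dots,n\}$. Give its vertices independent colors $X_1,\dots,X_n$, each uniform on $[c]$. For a fixed graph $H$ with $r\ge2$ vertices, let $T(H,G_n)$ be the number of copies of $H$ in $G_n$ whose vertices all have the same color. When $H=K_r$, this counts the $r$-fold coincidences in the birthday problem on the network $G_n$.

The central limit theorem (CLT) for $T(H,G_n)$ is governed by fourth moments. Bhattacharya, Diaconis and Mukherjee \cite{BDM} proved this for edges. Bhattacharya, Fang and Yan \cite{BFY} proved it for triangles when $c\ge5$, and Das, Himwich and Mani \cite{DHM} for connected $H$ when $c\ge30$; see \cite{Ath,MM} for two colors. Behind these results are the theorem of de Jong \cite{dJ} for degenerate $U$-statistics, made quantitative by D\"obler and Peccati \cite{DP}, and the theorem of Nualart and Peccati \cite{NuPe} on Wiener chaos.

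A CLT does not give the probability of seeing exactly $x$ coincidences. On Wiener chaos the corresponding question has a complete answer: the fourth moment condition implies convergence in total variation \cite{NoPe}, and even uniform convergence of densities, by a theorem of Herry, Malicet and Poly \cite{HMP}. Those proofs use the smoothness of the Gaussian measure. For discrete variables, bounds such as those of \cite{DP} have errors of order at least $n^{-1/2}$, while the point probabilities of a statistic of order $r$ can be as small as $n^{-r/2}$.

Local limit theorems for discrete polynomials have mostly been proved one model at a time. For subgraph counts in Erd\H os--R\'enyi graphs they are due to Gilmer and Kopparty \cite{GK}, Berkowitz \cite{Ber}, Sah and Sawhney \cite{SS}, and Cohen Antonir, Hoshen and Zhukovskii \cite{CHZ}, among others; see \cite{BPST} for induced subgraphs of a random graph. Stein's method gives local approximations in the Poisson range \cite{BHJ}, or when a separate smoothness estimate is available \cite{RR}. There are also natural statistics for which the CLT holds and the local limit theorem fails: arithmetic progressions in a random set \cite{BSS}, and edges in a random induced subgraph of a Ramsey graph \cite{KSSS}. To our knowledge, no local limit theorem under hypotheses of de Jong's type has been available.

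This paper proves such theorems in every degree, with no symmetry or sparsity assumption. We state the result for colorings first, and then the general theorems.

\subsection{Monochromatic Subgraphs: A Local Limit Theorem}

For $S\subset[n]$, let $D_S$ be the number of copies of $H$ in $G_n$ whose vertex set contains $S$. For a tuple $x$ of distinct vertices put $D(x)=D_{\{x_1,x_2,\dots\}}$, and put $D(x)=0$ if $x$ has a repeated entry. For $2\le k\le r$ and $1\le j\le k$, define
\begin{gather*}
V_k=\sum_{|S|=k}D_S^2,\qquad P_{k,j}=\sum_{|J|=j}\Big(\sum_{S\supset J,\,|S|=k}D_S^2\Big)^2,\\
B_k=\max_{1\le s<k}\ \sum_{x,x'\in[n]^s}\ \sum_{y,y'\in[n]^{k-s}}D(x,y)D(x',y)D(x',y')D(x,y').
\end{gather*}
Thus $B_k$ is a weighted count of closed walks of length four. Our condition involves
\begin{equation}\label{eq:R}
R_n=\max_{2\le k\le r}\frac{c^{-1}B_k+\max_jc^{j-1}P_{k,j}}{V_k^2}+\max_{2\le k<r}\frac{c^{k-2}\max_{|S|=k}D_S^2}{V_{k+1}},
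\end{equation}
where an empty maximum is zero. Let $\phi$ denote the standard normal density.

\begin{theorem}\label{T1}
There is a constant $C=C(r)$ with the following property. Let $c=c_n\ge3$. Suppose that $G_n$ contains $H$, that the proportion of copies of $H$ which are induced is bounded away from zero, and that $R_n\le(\log n)^{-C}$. Then $T=T(H,G_n)$ and $\sigma^2=\Var T$ satisfy
\begin{equation}\label{eq:TV}
\sum_{x\in\Z}\Big|\P(T=x)-\frac1\sigma\phi\Big(\frac{x-\E T}\sigma\Big)\Big|\to0.
\end{equation}
If $c$ is fixed, then also
\begin{equation}\label{eq:LLT}
\sup_{x\in\Z}\Big|\sigma\P(T=x)-\phi\Big(\frac{x-\E T}\sigma\Big)\Big|\to0.
\end{equation}
\end{theorem}

The hypothesis on induced copies always holds for cliques. Together with $c\ge3$, it excludes congruence obstructions. For instance, the number of monochromatic two-edge paths in a disjoint union of triangles is a multiple of $3$, and every cut of an Eulerian graph has even size.

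For triangles and fixed $c$, let $d_{uv}$ be the number of triangles containing $u$ and $v$, let $m_{uv}$ be the number of edges forming a triangle with each of $u$ and $v$, and let $N$ be the number of triangles. Then
\[
R_n\asymp\frac{\operatorname{tr}\big((d_{uv})^4\big)}{(\sum d_{uv}^2)^2}+\frac{\sum_{u,v}m_{uv}^2}{N^2}+\frac{\max d_{uv}^2}{N},
\]
where $d_{uu}=0$ and the middle sum includes $u=v$. The first term contains the weighted four-cycle count in the CLT of \cite{BFY}. Examples \ref{ex2} and \ref{ex3} show that neither of the other two terms can be dropped. Example \ref{ex1} shows that $R_n=O(1/\log n)$ does not imply \eqref{eq:LLT}, so a logarithmic rate is needed.

\begin{corollary}\label{cor}
Let $G_n$ be any vertex-transitive graph of degree $d_n$ that contains $K_r$. If $c\ge3$ and $c^{r-1}d_n\le n/(\log n)^{C}$ for a suitable $C=C(r)$, then $T(K_r,G_n)$ satisfies \eqref{eq:TV}, and also \eqref{eq:LLT} when $c$ is fixed.
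\end{corollary}

For fixed $c$ this range of degrees is optimal up to the logarithm, since the CLT itself fails on the complete graph \cite{BM}.

\subsection{Local Fourth Moment Theorems}

Now let $X_1,\dots,X_n$ be independent, with arbitrary laws that may depend on $n$. Let $F$ be a bounded function of them with Hoeffding decomposition
\[
F=\E F+F_1+\dots+F_r,\qquad F_k=\sum_{|S|=k}F_S,\qquad F_r\ne0 .
\]
Here $F_S$ depends only on $(X_v)_{v\in S}$ and has mean zero in each of these variables. Put $\sigma^2=\Var F$ and
\[
\sigma_k^2=\E F_k^2,\qquad\tau_k^2=\sum_{j\ge k}\sigma_j^2,\qquad I_k=\max_v\sum_{S\ni v,\,|S|=k}\E F_S^2,\qquad M_k=\max_{|S|=k}\|F_S\|_\infty .
\]
Define
\begin{equation}\label{eq:delta}
\delta(F)=\max_{k\le r}\Big(\frac{|\E F_k^4-3\sigma_k^4|}{\tau_k^4}+\frac{I_k}{\tau_k^2}\Big)+\max_{k<r}\frac{M_k^2}{\tau_{k+1}^2}.
\end{equation}
For a degenerate $U$-statistic, that is $F=F_r$, the condition $\delta(F)\to0$ is exactly de Jong's hypothesis. In general the last term asks that the higher orders fluctuate enough to fill the gaps left by a single summand of lower order. Let $\mathcal N$ be a normal variable with the same mean and variance as $F$.

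\begin{theorem}\label{T2}
For each $r\ge1$ there is $C=C(r)$ such that the following hold whenever $\delta(F)\le(\log n)^{-C}$ and $h\ge M_r(\log n)^C$.
\begin{enumerate}
\item[(a)] For any partition of $\R$ into intervals $J$ of length $h$, we have $\sum_J|\P(F\in J)-\P(\mathcal N\in J)|\to0$.
\item[(b)] Suppose that each $X_v$ is discrete and that all its atoms have mass at least a fixed $p_0>0$. Then $\P(F\in J)=\P(\mathcal N\in J)+o(h/\sigma)$, uniformly over intervals $J$ of length $h$.
\end{enumerate}
\end{theorem}

The scale is optimal up to the logarithm, since $F$ may live on a lattice with spacing of order $M_r$. For homogeneous sums with polynomially small influences, the fourth moment needs no rate at all.

\begin{theorem}\label{T3}
Fix $r\ge2$ and $\gamma>0$. Let the $X_v$ be i.i.d., with a fixed, nondegenerate, centered law of finite support. Let $F=\sum_{|S|=r}a_S\prod_{v\in S}X_v\ne0$, where
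\[
\max_v\sum_{S\ni v}a_S^2\le n^{-\gamma}\sum_Sa_S^2 .
\]
Then the following are equivalent.
\begin{enumerate}
\item[(i)] $\E F^4/\sigma^4\to3$.
\item[(ii)] For every $\epsilon>0$, we have $\P(F\in J)=\P(\mathcal N\in J)+o(|J|/\sigma)$, uniformly over intervals with $|J|\ge n^\epsilon\max_S|a_S|$.
\end{enumerate}
Suppose in addition that all $a_S\in\{0,1\}$, and that $X_1$ is integer valued with two consecutive integers in its support. Then these are also equivalent to
\begin{enumerate}
\item[(iii)] $\sup_{x\in\Z}|\sigma\P(F=x)-\phi(x/\sigma)|\to0$.
\end{enumerate}
\end{theorem}

Theorem \ref{T3} is a discrete counterpart of the density convergence in \cite{HMP}. Note that (i) says nothing about arithmetic. For a hypergraph it nevertheless rules out every congruence obstruction. The polynomial bound on the influences cannot be weakened to $o(1)$ (Example \ref{ex1}).

\begin{remark}
We use several known ideas. Decoupling, combined with Taylor expansion and hypercontractivity, was applied to characteristic functions in \cite{Ber,SS}. Lemma \ref{l:contr} is close to estimates in \cite{dJ,DP}. The treatment of rational frequencies in Theorem \ref{T3} follows the pattern of Birch's circle method \cite{Birch} and uses the footprint bound \cite{GH}. Three further steps allow arbitrary coefficients. Lemma \ref{l:thin} shows that the fourth moment condition passes to a restriction of the coefficients at every scale. Lemma \ref{l:dom} extracts from it a diagonal structure that is valid modulo every prime. Lemma \ref{l:sketch} reduces characteristic functions to forms in boundedly many variables.
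\end{remark}

\subsection{Organization}
Theorem \ref{T2} is proved in Section \ref{sec2}. Section \ref{sec3} contains the proofs of Theorem \ref{T1} and Corollary \ref{cor}, followed by the examples. Theorem \ref{T3} is proved in Section \ref{sec4}, and Section \ref{sec5} lists open problems.

\section{Proof of Theorem \ref{T2}}\label{sec2}

Throughout, $L=\log n$ and $n$ is large. Implied constants may depend on $r$ and on other parameters declared fixed. We use hypercontractivity \cite[Chapters 9 and 10]{OD} in the following form. Let $P$ have Hoeffding order at most $d\ge1$ in independent discrete variables whose atoms have mass at least $p_0$. Then $\|P\|_m\lesssim_{d,p_0}m^{d/2}\|P\|_1$ for $m\ge2$. In particular,
\begin{equation}\label{eq:hyp}
\P\big(|P|>L^{2d}\|P\|_1\big)\le e^{-L^3}.
\end{equation}

\subsection{Thinning a Tensor}

A \emph{$k$-tensor} is a function $a:W_1\times\dots\times W_k\to\R$, where the \emph{blocks} $W_j\subset[n]$ are disjoint. We identify a tuple $x$ with the set of its entries, and call such sets \emph{transversal}. Write $\|a\|$ for the Euclidean norm, $a[z^1,\dots,z^k]=\sum_xa(x)\prod_jz^j_{x_j}$ for the multilinear form, and $w(v)=\sum_{x\ni v}a(x)^2$. For $\emptyset\ne J\subsetneq[k]$, let $a^J$ be the matrix with rows indexed by $x_J$ and columns by $x_{J^c}$. Set
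\[
\ww(a)=\sum_vw(v)^2,\qquad \cc(a)=\ww(a)+\sum_J\|a^J(a^J)^\top\|_\HS^2 .
\]
A \emph{restriction} of $a$ is obtained by shrinking the blocks. Each term in the sum over $J$ is the fourth power of a Schatten norm, so restriction increases neither $\ww$ nor $\cc$.

Fix a block $W_j$. Each of the quantities $\sum_{v\in W_i}w(v)^2$ and $\|a^J(a^J)^\top\|_\HS^2$ has the form $\sum_{u,u'\in W_j}G(u,u')$, where $G(u,u')\ge0$ depends only on the slices of $a$ at $u$ and $u'$, and $G(u,u)\le w(u)^2$. For the second quantity, we may assume $j\in J$ by transposing, and take $G(u,u')=\langle A_u^\top A_u,A_{u'}^\top A_{u'}\rangle$, where $A_u$ consists of the rows with $x_j=u$. Hence, if $a'$ is obtained by keeping each vertex of $W_j$ independently with probability $q$, and $\Sigma=\sum_{u\in W_j}w(u)^2$, then
\begin{equation}\label{eq:sample}
\begin{gathered}
\E\|a'\|^2=q\|a\|^2,\qquad\Var\|a'\|^2\le q\Sigma,\\
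\E\ww(a')\lesssim q^2\ww(a)+q\Sigma,\qquad\E\cc(a')\lesssim q^2\cc(a)+q\Sigma .
\end{gathered}
\end{equation}

\begin{lemma}\label{l:thin}
Let $a\neq0$ and $b\ge0$ be $k$-tensors on the same blocks. Let $K\ge8$, $\Lambda=1+\log n/\log K$, and $(4K)^k\|a\|_\infty\le s\le\|a\|$. Then there are restrictions $a',b'$ to common blocks such that $s^2/(8\Lambda)\le\|a'\|^2\le4s^2$ and
\[
\frac{\cc(a')}{\|a'\|^4}\lesssim\Lambda^{2k}\Big(\frac{\cc(a)}{\|a\|^4}+\frac1K\Big),\qquad
\frac{\ww(a')}{\|a'\|^4}\lesssim\Lambda^{2k}\Big(\frac{\ww(a)}{\|a\|^4}+\frac1K\Big),\qquad
\frac{\sum b'}{\|a'\|^2}\lesssim\Lambda^k\frac{\sum b}{\|a\|^2}.
\]
\end{lemma}

\begin{proof}
We treat the blocks in turn, and stop as soon as the norm is at most $2s$. Suppose the current tensor $a$ has $\|a\|>2s$ and the next block is $W_j$.

The vertices of $W_j$ with $w(v)<\|a\|^2/(2n)$ carry at most half of $\|a\|^2$. The others fall into at most $2\Lambda$ classes, within each of which $w$ varies by a factor at most $K$. Restrict to the heaviest class, of size $N$ say, and call the result $\tilde a$. Then $\|\tilde a\|^2\ge\|a\|^2/(4\Lambda)$, and for $\tilde a$ we have $\Sigma\le K\|\tilde a\|^4/N$. Now keep each vertex of the class with probability
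\[
q=\min\big\{1,\max\{K^2/N,\ s^2/\|\tilde a\|^2\}\big\}.
\]
If $q<1$, then $q\Sigma\le q^2\|\tilde a\|^4/K$. By \eqref{eq:sample} and the inequalities of Chebyshev and Markov, there is an outcome for which $\|a'\|^2/(q\|\tilde a\|^2)\in[\frac12,\frac32]$, while $\cc(a')$, $\ww(a')$, $\sum b'$ and the size of the new block are at most ten times their means. In either case, this step replaces each of the first two ratios $\theta$ in the statement by $O(\Lambda^2\theta+1/K)$, and multiplies the third by $O(\Lambda)$. Also $\|a'\|^2\ge\frac12\min\{\|\tilde a\|^2,s^2\}\ge s^2/(8\Lambda)$.

If $s^2/\|\tilde a\|^2\ge K^2/N$, then $\|a'\|\le2s$ and we stop. Otherwise the new block has at most $10K^2$ vertices. If this happens for all $k$ blocks, the final norm is at most $(4K)^k\|a\|_\infty\le s$. So the procedure stops within $k$ steps.
\end{proof}

\subsection{Polynomials in Random Signs}

Call a random vector \emph{$\mu$-lazy} if its coordinates are independent and equal $0,1,-1$ with probabilities $1-\mu,\mu/2,\mu/2$. Let $\mathbf e_v$ denote a coordinate vector.

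\begin{lemma}\label{l:var}
Let $a$ be a $k$-tensor. For $j<k$, let $\xi^j,\zeta^j$ be $\mu$-lazy vectors on $W_j$ that are either equal or independent, with different pairs independent. Put
\[
\Gamma=\mu^{1-k}\sum_{v\in W_k}a[\xi^1,\dots,\xi^{k-1},\mathbf e_v]\,a[\zeta^1,\dots,\zeta^{k-1},\mathbf e_v].
\]
Then $\E\Gamma=\|a\|^2$ if all pairs are equal, $\E\Gamma=0$ otherwise, and $\Var\Gamma\lesssim\cc(a)+\mu^{-k}\ww(a)$.
\end{lemma}

\begin{proof}
The matrix $(\mu^{-1}\xi^j_u\zeta^j_{u'})$ has mean equal to the identity or to zero. Let $\eta^j$ be its centered version. Expanding gives the mean, and shows that $\Gamma-\E\Gamma$ is a sum, over certain nonempty $J\subset[k-1]$, of the terms
\[
\sum_{x_J,y_J}\big(a^J(a^J)^\top\big)(x_J,y_J)\prod_{j\in J}\eta^j_{x_jy_j}.
\]
For any array $g$ we have $\E(\sum g_{uu'}\eta^j_{uu'})^2\le2\sum g_{uu'}^2+\mu^{-1}\sum g_{uu}^2$. Apply this in each block of $J$, and note that the squares of the entries of $a^J(a^J)^\top$ with $x_j=y_j=u$ sum to at most $w(u)^2$.
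\end{proof}

Let $\varepsilon,\varepsilon'$ be independent and uniform on $\{\pm1\}^n$, and let $U_1,\dots,U_k\subset[n]$ be disjoint. Let $\Delta_jf$ be $f$ minus its value when $\varepsilon_{U_j}$ is replaced by $\varepsilon'_{U_j}$. Applying the Cauchy--Schwarz inequality $k$ times gives the usual decoupling inequality
\begin{equation}\label{eq:dec}
|\E e^{itf(\varepsilon)}|^{2^k}\le\E e^{it\Delta_1\cdots\Delta_kf}.
\end{equation}

\begin{lemma}\label{l:cube}
There is $C_1=C_1(r)$ with the following property. Let $f=\sum_{|S|\le r}\hat f(S)\prod_{v\in S}\varepsilon_v$, let $1\le k\le r$, and let $a\ne0$ be a $k$-tensor such that
\[
\cc(a)\le L^{-C_1}\|a\|^4,\qquad\sum_x(\hat f(x)-a(x))^2+\sum_{|S|>k}\hat f(S)^2\le L^{-C_1}\|a\|^2 .
\]
Then $|\E e^{itf}|\le e^{-L^2}$ for $L^{C_1}/\|a\|\le|t|\le L^{-C_1}/\|a\|_\infty$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:thin} with $s=L^4/|t|$, $K=L^{C_1/(2r)}$ and $b(x)=(\hat f(x)-a(x))^2+\sum_{S\supsetneq x}\hat f(S)^2$. Given a constant $B$, a large enough $C_1$ yields blocks $U_1,\dots,U_k$ on which
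\[
L^6\le t^2\|a'\|^2\le4L^8,\qquad t^4\cc(a')\le L^{-B},\qquad t^2\textstyle\sum b'\le L^{-B}.
\]
We take $B$ large in terms of $r$. The operator $\Delta_1\cdots\Delta_k$ kills every monomial that misses some $U_j$, and maps the other monomials to orthogonal functions of squared norm $2^k$. So, with the $\frac12$-lazy vector $\xi=(\varepsilon-\varepsilon')/2$,
\[
t\Delta_1\cdots\Delta_kf=\sum_{v\in U_k}y_v\xi_v+\mathcal R,\qquad y_v=2^kt\,a'[\xi_{U_1},\dots,\xi_{U_{k-1}},\mathbf e_v],
\]
where $\mathcal R$ has degree at most $r$ and $\E\mathcal R^2\le2^kL^{-B}$. We have $\E y_v^2\lesssim L^{-B/2}$. By Lemma \ref{l:var}, $\sum y_v^2$ has mean at least $4L^6$ and variance $O(L^{-B})$. By \eqref{eq:hyp}, outside an event of probability at most $(n+1)e^{-L^3}$,
\begin{equation}\label{eq:ygood}
\max_v|y_v|\le1,\qquad\sum_vy_v^2\ge L^6 .
\end{equation}

Let $m=\lceil L^3\rceil$ and $P=\sum_{j<m}(i\mathcal R)^j/j!$. Hypercontractivity gives $\|\mathcal R\|_{2m}\le1/e$. Thus $\|P\|_2\le2$ and $\E|e^{i\mathcal R}-P|\le e^{-m}$. Condition on the variables outside $U_k$, and assume \eqref{eq:ygood}. Then $\prod_ve^{iy_v\xi_v}$ is a product of independent factors of modulus one, with variances $p_v=1-\cos^4(y_v/2)\ge y_v^2/5$. Its Hoeffding components of order at most $rm$, in the pairs $(\varepsilon_v,\varepsilon_v')$, have total squared norm
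\[
\sum_{|A|\le rm}\prod_{v\in A}p_v\prod_{v\notin A}(1-p_v)\le2^{rm}\prod_v(1-p_v/2)\le2^{rm}e^{-L^6/10}\le e^{-2m}.
\]
Only these components correlate with $P$. By Cauchy--Schwarz, the right side of \eqref{eq:dec} is therefore $O(\sqrt n\,e^{-L^3/2})$, which proves the lemma.
\end{proof}

\subsection{Reduction to Random Signs}

Fix $k$ and put $\theta_k=|\E F_k^4-3\sigma_k^4|+I_k\sigma_k^2$. Let $\mathfrak h=\bigoplus_vL^2_0(X_v)$, where $L_0^2$ denotes the centered square integrable functions. Let $f\in\mathfrak h^{\otimes k}$ be the symmetric tensor whose component at a tuple $x$ of distinct indices is the kernel $F_x/k!$, and whose other components vanish. Then $k!\|f\|^2=\sigma_k^2$. Write $f\otimes_sf$ for the contraction over $s$ factors, and $\nabla_vF_k$ for the change in $F_k$ when $X_v$ is resampled.

\begin{lemma}\label{l:contr}
We have $\sum_{s=1}^{k-1}\|f\otimes_sf\|^2+\sum_v\E(\nabla_vF_k)^4\lesssim\theta_k$.
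\end{lemma}

\begin{proof}
Let $\Pi_j$ be the squared norm of the Hoeffding component of order $j$ of $F_k^2$. The component of order $2k$ is $\sum_{S\cap S'=\emptyset}F_SF_{S'}$. So $\Pi_{2k}$ is $(2k)!$ times the squared norm of the part of the symmetrization $f\tilde\otimes f$ with distinct indices. The remaining part has squared norm $\lesssim\sum_{S\cap S'\neq\emptyset}\E F_S^2\,\E F_{S'}^2\le kI_k\sigma_k^2$. The identity
\[
(2k)!\|f\tilde\otimes f\|^2=2\sigma_k^4+k!^2\sum_{s=1}^{k-1}\binom ks^2\|f\otimes_sf\|^2
\]
from \cite{NuPe} now gives $\Pi_{2k}\ge2\sigma_k^4+\sum_s\|f\otimes_sf\|^2-O(I_k\sigma_k^2)$. Since $\Pi_{2k}\le\E F_k^4-\sigma_k^4$, the contractions are $O(\theta_k)$.

Next, let $\E_v$ integrate out $X_v$. Expanding the fourth power gives
\[
\E(\nabla_vF_k)^4=8\E[F_k^3(F_k-\E_vF_k)]-6\E[F_k^2(F_k^2-\E_vF_k^2)].
\]
The sum over $v$ equals $8k\E F_k^4-6\sum_jj\Pi_j\le8k\E F_k^4-12k\Pi_{2k}\lesssim\theta_k$.
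\end{proof}

Let $Y,Y'$ be independent copies of $X$, independent of $\varepsilon$. We realize $X_v$ as $Y_v$ if $\varepsilon_v=1$ and as $Y_v'$ otherwise. Given $(Y,Y')$, each $F_j$ is a polynomial of degree at most $j$ in $\varepsilon$. Choose a partition $W_1,\dots,W_k$ of $[n]$ for which the transversal sets satisfy $\sum_x\E F_x^2\gtrsim\sigma_k^2$; a random partition shows that one exists. Let $a_k$ be the random tensor of transversal coefficients of $F_k$:
\[
a_k(x)=2^{-k}\sum_{A\subset x}(-1)^{|A|}F_x(Y_{x\setminus A},Y'_A).
\]

\begin{lemma}\label{l:two}
We have $\|a_k\|_\infty\le M_k$ almost surely, $\E\|a_k\|^2\asymp\sigma_k^2$, and $\Var\|a_k\|^2+\E\cc(a_k)\lesssim\theta_k$.
\end{lemma}

\begin{proof}
Write $a=a_k$. The first claim is clear. The map $g\mapsto(g(Y_v)-g(Y'_v))/2$ multiplies inner products on $L_0^2(X_v)$ by $\frac12$. Hence $\E a(x)^2=2^{-k}\E F_x^2$, which gives the second claim.

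Flipping $\varepsilon_v$ resamples $X_v$. So Parseval's identity gives $w(v)\le\E[(\nabla_vF_k)^2\mid Y,Y']$, and Lemma \ref{l:contr} gives $\E\ww(a)\lesssim\theta_k$. Entries at disjoint tuples are independent, so $\Var\|a\|^2\le\E\ww(a)$.

Fix $J$, and for tuples $x,y$ put $x'=(x_J,y_{J^c})$ and $y'=(y_J,x_{J^c})$. Then
\[
\|a^J(a^J)^\top\|_\HS^2=\sum_{x,y}a(x)a(y)a(x')a(y').
\]
By Cauchy--Schwarz, the terms with $x_j=y_j=v$ have absolute sum at most $w(v)^2$. If $x$ and $y$ are disjoint, each vertex occurs in exactly two factors, so the term has mean $4^{-k}\E[F_xF_yF_{x'}F_{y'}]$. Now make the same expansion for the Hilbert space tensor $g=(F_x)_{x\in W_1\times\dots\times W_k}$. Its terms with disjoint $x,y$ are $\E[F_xF_yF_{x'}F_{y'}]$. Every other term is bounded by the product of the four $L^2$ norms, and these sum to $O(I_k\sigma_k^2)$. Since $g$ is a restriction of $k!f$, we have $\|g^J(g^J)^\top\|_\HS\lesssim\|f\otimes_{k-|J|}f\|$. Lemma \ref{l:contr} completes the proof.
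\end{proof}

\subsection{Completing the Proof}\label{sec:complete}

Let $D=C_1+4r+1$, $C_2=2Dr+1$ and $C\ge40C_2$. Assume $\delta=\delta(F)\le L^{-C}$ and $\E F=0$, and put $t_0=L^{C_2}/\sigma$.

\medskip\noindent\emph{Large frequencies.}
Call $k$ \emph{dominant} if $\tau_{k+1}\le L^{-D}\sigma_k$, where $\tau_{r+1}=0$. For such $k$ we have $\theta_k\lesssim\delta\sigma_k^4$. Let $\cG$ be the event, determined by $(Y,Y')$, that for every dominant $k$,
\begin{equation}\label{eq:G}
\|a_k\|^2\ge\tfrac12\E\|a_k\|^2,\qquad\cc(a_k)\le L^{-C/2}\sigma_k^4,\qquad\E\Big[\Big(\sum_{j>k}F_j\Big)^2\,\Big|\,Y,Y'\Big]\le L^{-D}\sigma_k^2 .
\end{equation}
Lemma \ref{l:two} and Markov's inequality give $\P(\cG^c)\to0$. The three random variables in \eqref{eq:G} have order at most $2r$ in the pairs $(Y_v,Y_v')$. So in case (b), \eqref{eq:hyp} gives $\P(\cG^c)\lesssim e^{-L^3}$. We claim that on $\cG$,
\begin{equation}\label{eq:minor}
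\big|\E[e^{itF}\mid Y,Y']\big|\le e^{-L^2}\qquad\text{for }t_0\le|t|\le L^{-C_2}/M_r .
\end{equation}
Let $k$ be the largest index with $|t|\sigma_k\ge L^{2D(r+1-k)}$. It exists because $|t|\ge t_0$. Then $|t|\tau_{k+1}\le\sqrt rL^{2D(r-k)}$, so $k$ is dominant. By \eqref{eq:G} and Parseval's identity, $F$ and $a_k$ satisfy the hypotheses of Lemma \ref{l:cube}, and $|t|\|a_k\|\ge L^{C_1}$. If $k<r$, then $|t|M_k\le\delta^{1/2}|t|\tau_{k+1}\le L^{-C_1}$. If $k=r$, the bound $|t|M_k\le L^{-C_1}$ holds by assumption. This proves \eqref{eq:minor}.

\medskip\noindent\emph{Small frequencies.}
We use the following case of \cite[Theorem 1.6(i)]{DP}. Let $W$ be a vector of unit variance degenerate $U$-statistics of distinct orders at most $r$, whose fourth cumulants and maximal influences are at most $\theta\le1$ in absolute value. Then for smooth $g$, the expectation $\E g(W)$ differs from its standard Gaussian value by $O(\theta^{1/4})$ times a bound on the second and third derivatives of $g$. Apply this to those $F_k/\sigma_k$ with $\sigma_k\ge\delta^{1/8}\sigma$, for which $\theta=\delta^{1/2}$ is admissible. The other levels have $L^2$ norm $O(\delta^{1/8}\sigma)$. Hence $|\E e^{itF}-e^{-t^2\sigma^2/2}|\lesssim\delta^{1/8}(1+|t|\sigma)^3$, and
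\begin{equation}\label{eq:major}
\int_{|t|\le2t_0}\big|\E e^{itF}-e^{-t^2\sigma^2/2}\big|\,dt=o(1/\sigma).
\end{equation}

\medskip\noindent\emph{Inversion.}
Let $Z$ be an independent integrable random variable whose characteristic function $\kappa$ is supported in $[-1,1]$. Put $h'=\min\{M_rL^{C_2},1/t_0\}$, so that $h'=o(\min\{h,\sigma\})$. Since $\sigma_k\le n^{k/2}M_k$, and $M_k\le\tau_{k+1}$ for $k<r$, we have $\sigma/h'\le n^{O(1)}$. Fix a smooth $\chi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The density of $F+h'Z$ is $p_1+p_2+p_3$, where the Fourier transforms of the three terms are $\kappa(h't)$ times
\[
\chi(t/t_0)\,\E e^{itF},\qquad(1-\chi(t/t_0))\,\E[\one_\cG e^{itF}],\qquad(1-\chi(t/t_0))\,\E[\one_{\cG^c}e^{itF}].
\]
By \eqref{eq:major}, $p_1$ is uniformly within $o(1/\sigma)$ of the density of $\mathcal N$. By \eqref{eq:minor}, $\|p_2\|_\infty\lesssim e^{-L^2}/h'=o(1/\sigma)$. Since $1-\chi(t/t_0)$ is the transform of a signed measure of bounded total mass, $\|p_3\|_1\lesssim\P(\cG^c)\to0$.

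It follows that the total variation distance between $F+h'Z$ and $\mathcal N$ tends to zero. For fixed $\epsilon>0$, the variables $F$ and $F+h'Z$ lie in the same cell of the partition unless $h'|Z|>\epsilon\min\{h,\sigma\}$, or $F+h'Z$ is within $\epsilon\min\{h,\sigma\}$ of an endpoint. These events have probability $O(\epsilon)+o(1)$. This proves (a).

In case (b) we also have $\|p_3\|_\infty\lesssim\P(\cG^c)/h'=o(1/\sigma)$. So the density of $F+h'Z$ is uniformly within $o(1/\sigma)$ of that of $\mathcal N$. In particular, $\P(F\in J')\lesssim(|J'|+h')/\sigma$ for every interval $J'$. Conditioning on $Z$, we get
\[
|\P(F\in J)-\P(F+h'Z\in J)|\le\P\big(\operatorname{dist}(F,\partial J)\le h'|Z|\big)\lesssim h'/\sigma=o(h/\sigma),
\]
which proves (b).\hfill$\Box$

\section{Proof of Theorem \ref{T1}}\label{sec3}

We first check the hypothesis of Theorem \ref{T2}, and then extend \eqref{eq:minor} to all frequencies up to $\pi$.

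\begin{lemma}\label{l:R}
If $c\ge3$ and $R_n\le1$, then $\delta(T)\lesssim R_n^{1/2}$, with a constant independent of $c$.
\end{lemma}

\begin{proof}
Put $Z_S=\sum_{\alpha\in[c]}\prod_{v\in S}(\one\{X_v=\alpha\}-1/c)$. The Hoeffding components of $T$ are $F_S=c^{k-r}D_SZ_S$, where $k=|S|$. They vanish for $k=1$. For $k\ge2$ we have $|Z_S|\le2$ and
\[
\E Z_S^2=c^{1-2k}(c-1)\big((c-1)^{k-1}+(-1)^k\big)\asymp c^{1-k}.
\]
Hence $\sigma_k^2\asymp c^{k+1-2r}V_k$. It follows that $M_k^2/\tau_{k+1}^2\lesssim R_n$, and $I_k/\sigma_k^2\le P_{k,1}^{1/2}/V_k\le R_n^{1/2}$.

It remains to bound the fourth cumulant of $F_k$. The joint cumulant of $Z_{S_1},\dots,Z_{S_4}$ vanishes unless the four sets form a connected hypergraph that covers each of its vertices at least twice. It is always $O(c^{1-|\bigcup S_i|})$. Indeed, up to an additive constant,
\[
Z_S=\sum_{\emptyset\ne A\subset S}(-1/c)^{|S\setminus A|}\one\{A\text{ is monochromatic}\}.
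\]
The joint cumulant of four such indicators vanishes unless $A_1,\dots,A_4$ form a connected hypergraph. In that case each product of moments in the cumulant is at most $c^{1-|\bigcup A_i|}$.

Give each vertex mass $1/c$, and let $g\ge0$ be the multiple of the function $D$ on $[n]^k$ with $\int g^2=1$. Each intersection pattern of four sets then contributes at most a constant times
\begin{equation}\label{eq:pattern}
\frac1c\int\prod_{i=1}^4g(x_{S_i})
\end{equation}
to $|\E F_k^4/\sigma_k^4-3|$, where the $S_i$ now label sets of integration variables.

Suppose every variable is covered exactly twice. By connectivity we may assume $0<|S_1\cap S_2|<k$, and we have $S_1\triangle S_2=S_3\triangle S_4$. Integrate over $S_1\cap S_2$ and $S_3\cap S_4$, and then apply Cauchy--Schwarz. This bounds \eqref{eq:pattern} by $O(B_k/(cV_k^2))=O(R_n)$.

Otherwise, let $J_3$ and $J_4$ be the sets of variables covered three and four times. Put $j_0=|J_4|$ and $j_i=|S_i\cap(J_3\cup J_4)|$. Let $g_j$ be the $L^2$ norm of $g$ in its last $k-j$ variables. Then $g_0=1$, and $\int g_j^4\lesssim c^jP_{k,j}/V_k^2\le cR_n$ for $j\ge1$. Apply the generalized H\"older inequality \cite{Fin} with exponent $2$ to the variables covered twice, and then with exponent $3$ to $J_3$. Next use $\|\cdot\|_3\le\|\cdot\|_2^{1/3}\|\cdot\|_4^{2/3}$, and finally H\"older's inequality on $J_4$. The result is
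\[
\int\prod_{i=1}^4g(x_{S_i})\le\prod_{i=1}^4\Big(\int g_{j_0}^4\Big)^{1/12}\Big(\int g_{j_i}^4\Big)^{1/6}\lesssim cR_n^{1/2},
\]
because the exponents sum to $1$ and at least three of $j_1,\dots,j_4$ are positive.
\end{proof}

The next lemma is where nonnegativity is used. Its conclusion is a combinatorial degeneration to a diagonal tensor, in the sense of algebraic complexity theory \cite{BCS}.

\begin{lemma}\label{l:dom}
Let $r\ge2$, and let $A$ be an $r$-tensor with nonnegative integer entries, of which $u\ge1$ equal $1$. Let $K$ be a positive integer with $K^r(\cc(A)/u^2)^{1/4}<2^{-r}$. Then there are disjoint tuples $e_1,\dots,e_K$ with $A(e_i)=1$, and nonnegative weights on their vertices, such that
\begin{itemize}
\item each $e_i$ has total weight $\log_2u$;
\item every other tuple $y$ on these vertices with $A(y)\ne0$ has total weight less than $\log_2u-2r$.
\end{itemize}
\end{lemma}

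We call such a collection a \emph{diagonal family}.

\begin{proof}
Let $e$ be uniform among the tuples with entry $1$, and put $\rho_j(x)=\P(e_j=x_j\mid e_l=x_l\text{ for }l<j)$. Then $\prod_j\rho_j(e)=1/u$. For $J\subset[r]$, define
\[
f_J(y_J)=\E\Big[\one\{e_J=y_J\}\prod_{j\in J}\rho_j(e)^{-1/2}\Big].
\]
By Cauchy--Schwarz,
\[
f_J(y_J)^2\le\P(e_J=y_J)\sum_{x:\,A(x)=1,\ x_J=y_J}\ \prod_{j\notin J}\rho_j(x)\le\P(e_J=y_J).
\]
For the last step, sum over the free coordinates from last to first. Thus $\|f_J\|\le1$.

Now let $e_1,\dots,e_K$ be independent copies of $e$, and write $e_{i,j}$ for the $j$th vertex of $e_i$. For nonconstant $I=(i_1,\dots,i_r)\in[K]^r$, put
\[
\Omega_I=u^{-1/2}A(e_{i_1,1},\dots,e_{i_r,r})\prod_j\rho_j(e_{i_j})^{-1/2}.
\]
The level sets $J$ of $I$ partition $[r]$ into at least two parts. Therefore
\[
\E\Omega_I=u^{-1/2}\Big\langle A,\bigotimes_Jf_J\Big\rangle\le u^{-1/2}\max_J\|A^J\|_{\mathrm{op}}\le(\cc(A)/u^2)^{1/4}.
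\]
So there is an outcome with all $\Omega_I<2^{-r}$. Its tuples are disjoint: if $e_{i,j}=e_{i',j}$ with $i\ne i'$, then exchanging the $j$th entries of $(i,\dots,i)$ and $(i',\dots,i')$ gives $I,I'$ with $\Omega_I\Omega_{I'}=1$. Give $e_{i,j}$ the weight $-\log_2\rho_j(e_i)$. The second property follows because nonzero entries of $A$ are at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{l:R} we may assume $\delta=\delta(T)\le L^{-C}$, with $C$ as large as we like. We use the notation of Section \ref{sec:complete}. Let $N$ be the number of copies of $H$. Then $V_r\asymp N$, $\sigma_r^2\asymp Nc^{1-r}$ and $M_r\lesssim1$. Choose the partition defining $a_r$ so that a fixed proportion of the induced copies are transversal. We have
\[
2^ra_r(x)=D_x\sum_{\alpha\in[c]}\prod_{v\in x}\big(\one\{Y_v=\alpha\}-\one\{Y'_v=\alpha\}\big).
\]
Split the colors into three groups $\mathcal C_0,\mathcal C_1,\mathcal C_2$, each of size at least $\lfloor c/3\rfloor$. In the first block keep the vertices with $(Y_v,Y_v')\in\mathcal C_0\times\mathcal C_1$. In the other blocks keep those with $(Y_v,Y_v')\in\mathcal C_0\times\mathcal C_2$. The resulting restriction of $2^ra_r$ is the nonnegative tensor
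\[
A(x)=D_x\one\{Y\text{ is constant on }x\}.
\]
An induced copy has $D_x=1$. So the number $u$ of entries of $A$ equal to $1$ satisfies $\E u\asymp\sigma_r^2$. Disjoint tuples are independent, so $\Var u\lesssim\E\ww(a_r)\lesssim\delta\sigma_r^4$. We may therefore add the condition $u\ge\frac12\E u$ to $\cG$ without changing the bounds on $\P(\cG^c)$. Also $u\lesssim\ww(a_r)$, which gives $\sigma_r^2\gtrsim1/\delta$. In particular $t_0\to0$.

On $\cG$ we have $\cc(A)\lesssim L^{-C/2}u^2$, so Lemma \ref{l:dom} gives a diagonal family of size $\lfloor L^{C/(10r)}\rfloor$. Classify its tuples by the integer parts of their $r$ weights. There are $O(L^r)$ classes, so for large $C$ some class has $K'\ge L^{2C_2+4}$ members. Every tuple on the vertices of this class has weight greater than $\log_2u-r$. Hence the only nonzero entries of $A$ on these vertices are the $K'$ members themselves. Apply \eqref{eq:dec}, taking as $U_j$ the set of their $j$th vertices. Then $\Delta_1\cdots\Delta_rT$ is a sum of $K'$ independent products of $r$ lazy variables, and
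\[
\big|\E[e^{itT}\mid Y,Y']\big|^{2^r}\le\big(1-2^{-r}(1-\cos t)\big)^{K'}\le e^{-L^3}\qquad\text{for }L^{-C_2}/M_r\le|t|\le\pi .
\]
So \eqref{eq:minor} holds for all $t_0\le|t|\le\pi$.

Finally, split $\P(T=x)=\frac1{2\pi}\int_{-\pi}^\pi e^{-itx}\E e^{itT}dt$ into three terms $p_1,p_2,p_3$ as in Section \ref{sec:complete}, now without the factor $\kappa$. As before, $p_1+p_2$ is uniformly within $o(1/\sigma)$ of the normal density. The Fourier coefficients of $\chi(t/t_0)$ have bounded absolute sum, so $\sum_x|p_3(x)|\lesssim\P(\cG^c)\to0$. This gives \eqref{eq:TV}. For fixed $c$ we have $\P(\cG^c)\lesssim e^{-L^3}=o(1/\sigma)$, which gives \eqref{eq:LLT}.
\end{proof}

\begin{remark}
The same proof applies when $T$ is the number of edges of any $r$-uniform hypergraph that lie in a binomial random subset of density $p=p_n$. Keep the vertices with $(Y_v,Y_v')=(1,0)$. Then $A$ is a restriction of the adjacency tensor, and $\E u\asymp\sigma_r^2$. Thus $\delta(T)\le(\log n)^{-C}$ implies \eqref{eq:TV}, and also \eqref{eq:LLT} when $p$ is fixed.
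\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
By transitivity, $\sum_{S\ni v,|S|=k}D_S^2=kV_k/n$ for every $v$. Thus $P_{k,j}\lesssim V_k^2/n$ and $\max_{|S|=k}D_S^2\lesssim V_k/n$. In a nonzero term of $B_k$, the vertex $x_1$ is adjacent to both $y_1$ and $y_1'$. By the inequality of arithmetic and geometric means, $B_k$ is at most the sum of $D(x,y)^2D(x',y')^2$ over tuples with $x_1$ adjacent to $y_1'$. This is $O(d_nV_k^2/n)$. Finally, $(r-k)D_S=\sum_{v\notin S}D_{S\cup\{v\}}$ has at most $d_n$ nonzero terms, so $V_k\lesssim d_nV_{k+1}$. Altogether $R_n\lesssim c^{r-1}d_n/n$.
\end{proof}

The following examples, with $c=3$, show the role of each part of the hypothesis.

\begin{example}\label{ex1}
Let $H=K_2$, and let $G_n$ consist of $b=\lfloor\frac14\log m\rfloor$ disjoint copies of $K_{3,m}$. Then $R_n=O(1/b)=O(1/\log n)$. With probability $(2/9)^b\ge m^{-0.4}$, the three high-degree vertices of each copy get three different colors, and then $T=bm$. Since $\sigma\ge\sqrt m$, \eqref{eq:LLT} fails.

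Similarly, let $F=\sum X_uX_v$ over the edges of $b$ disjoint stars $K_{1,m}$, with $X_v$ uniform on $\{0,\pm1\}$. The normalized fourth cumulant and influences are $O(1/b)$, but $\sigma\P(F=0)\ge\sigma3^{-b}\to\infty$. So influences of size $o(1)$ do not suffice in Theorem \ref{T3}.
\end{example}

\begin{example}\label{ex2}
Let $H=K_3$, and let $G_n$ consist of $b=\lfloor m/10^4\rfloor$ disjoint copies of the graph formed by $m$ triangles on a common base edge. The first term of \eqref{eq:R} is $O(1/m)$, and the second is bounded. Given that $j$ base edges are monochromatic, $T\sim\mathrm{Bin}(jm,1/3)$. By Chebyshev's inequality, $T$ is within $m/30$ of a multiple of $m/3$ with probability at least $0.9$. As $\sigma\asymp m^{3/2}$, the normal probability of this set tends to $1/5$. So \eqref{eq:TV} fails.
\end{example}

\begin{example}\label{ex3}
Let $H=K_3$ and let $m$ be even. Take a matching with $m^2$ edges, and join each of its vertices to every vertex of an independent set of size $m$. Every ratio in \eqref{eq:R} is $O(1/m)$, except that $B_3\asymp V_3^2$. The level $F_3$ carries a fraction $O(1/m)$ of the variance. So $T$ is asymptotically normal, and its normalized fourth moment tends to $3$. Given that exactly $j$ colors appear an odd number of times in the independent set, the mean of $(-1)^T$ is $(1-2j/9)^{m^2}$. Since $\P(j=0)\to1/4$, we get $\P(T\text{ is even})\to5/8$. Thus the fourth moment of $T$ alone does not give a local limit theorem, and the levels must be considered separately.
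\end{example}

\section{Proof of Theorem \ref{T3}}\label{sec4}

Each of (ii) and (iii) implies the CLT, and hence (i) by hypercontractivity. So assume (i). Then the CLT holds by de Jong's theorem \cite{dJ}.

Choose a partition such that the tensor $a$ of transversal coefficients has $\|a\|\asymp\sigma$. Call a sequence of $r$-tensors \emph{regular} if $\cc(a)=o(\|a\|^4)$ and $\ww(a)=O(n^{-\gamma'}\|a\|^4)$ for some fixed $\gamma'>0$. By Lemma \ref{l:contr}, our sequence is regular with $\gamma'=\gamma$.

After rescaling, $X_1$ has two atoms $x_0$ and $x_0+1$; for (iii) no rescaling is needed. So for some fixed $\lambda\in(0,\frac12]$, the law of $X_1$ is a mixture that gives weight $2\lambda$ to the uniform law on $\{x_0,x_0+1\}$. Condition on which variables use this component, and on the values of the others. Then \eqref{eq:dec} and Jensen's inequality give $|\E e^{itF}|^{2^r}\le\E e^{ita[\xi^1,\dots,\xi^r]}$, with independent $\lambda$-lazy vectors $\xi^j$.

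Let $S(\ell)$ be a continuous-time simple random walk at time $\ell$, so that $\E e^{iyS(\ell)}=e^{-\ell(1-\cos y)}$. Since $0\le1-\lambda(1-\cos y)\le e^{-\lambda(1-\cos y)}$, we may replace the lazy vectors one block at a time and obtain
\begin{equation}\label{eq:psi}
|\E e^{itF}|^{2^r}\le\psi_a(t):=\E e^{ita[z^1,\dots,z^r]},
\end{equation}
where all coordinates of the $z^j$ are independent copies of $S(\lambda)$.

\subsection{Reduction to Bounded Dimension}

\begin{lemma}\label{l:sketch}
Let $z^1,\dots,z^r$ be independent random vectors, where for one index $j$ the coordinates of $z^j$ are independent copies of $S(\lambda)$. Let $g=(g_1,\dots,g_k)$ be a random tuple of vectors in $\R^{W_j}$, taking finitely many values, such that
\begin{equation}\label{eq:levy}
\ell\sum_{i=1}^k\E\big(1-\cos\langle g_i,y\rangle\big)\le\lambda\sum_{v\in W_j}(1-\cos y_v)\qquad\text{for all }y.
\end{equation}
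For fixed $g$, let $\psi^g$ be the value of $\E e^{ita[z^1,\dots,z^r]}$ when $z^j$ is replaced by $\sum_iS_ig_i$, with the $S_i$ independent copies of $S(\ell)$. Then $0<\psi^g\le1$ and
\[
\log\E e^{ita[z^1,\dots,z^r]}\le\E\log\psi^g .
\]
\end{lemma}

\begin{proof}
Write $ta[z^1,\dots,z^r]=\langle z^j,y\rangle$, where $y$ depends on the other blocks, and put $E_g(y)=\ell\sum_i(1-\cos\langle g_i,y\rangle)$. Then $\psi^g=\E_ye^{-E_g(y)}$. By \eqref{eq:levy}, the original expectation is at most $\E_y\exp(-\E_gE_g(y))$. By H\"older's inequality, this is at most $\exp(\E_g\log\psi^g)$.
\end{proof}

We may apply the lemma to several blocks in turn, with later choices depending on earlier ones. It is enough to bound $\psi^g$ with probability $\frac12$, which only halves the exponent. Taking fixed coordinate vectors shows that $\psi_a$ increases when $a$ is restricted or $\lambda$ is lowered. Also, \eqref{eq:levy} holds for $\mu$-lazy vectors $g_i$ when $\mu\le\frac12$ and $k\ell\mu\le\lambda$.

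Suppose each block $j<r$ is treated with $k$ independent $\mu$-lazy vectors $g^j_1,\dots,g^j_k$ and walks $S^j=(S^j_1,\dots,S^j_k)$. The coefficient of $z^r_v$ in the form then becomes
\begin{equation}\label{eq:matrix}
y_v=\sum_{I\in[k]^{r-1}}S^1_{i_1}\cdots S^{r-1}_{i_{r-1}}\,\mathsf M(I,v),\qquad\mathsf M(I,v)=a[g^1_{i_1},\dots,g^{r-1}_{i_{r-1}},\mathbf e_v].
\end{equation}

\begin{lemma}\label{l:arch}
Let $a$ be regular, and fix $A,\epsilon>0$. Then for large $n$,
\[
\psi_a(t)\lesssim(1+|t|\|a\|)^{-A}\qquad\text{for }|t|\le n^{-\epsilon}/\|a\|_\infty .
\]
The estimate is uniform over tensors obeying the same regularity bounds.
\end{lemma}

\begin{proof}
Put $\tau=|t|\|a\|$. We may assume $\tau\ge1$. We first show that there is $\theta_0=\theta_0(A)>0$ such that
\begin{equation}\label{eq:short}
\cc(a)+\tau^8\ww(a)\le\theta_0\|a\|^4\quad\Longrightarrow\quad\psi_a(t)\lesssim\tau^{-A}.
\end{equation}
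Use \eqref{eq:matrix} with a fixed $k\ge4rA$, with $\ell=\tau^{1/r}$, and with $\mu=\lambda/(k\ell)$. Then $\mu^{-r}\lesssim\tau$. Lemma \ref{l:var} applies to each entry of $\mathsf M\mathsf M^\top$. Conditioning on the supports of the $g^j_i$ and using hypercontractivity gives $\E\,\mathsf M(I,v)^4\lesssim w(v)^2$. So, for small $\theta_0$, with probability at least $\frac12$,
\[
\mathsf M\mathsf M^\top\succeq\tfrac12\mu^{r-1}\|a\|^2\,\mathrm{Id},\qquad\max_{I,v}|\mathsf M(I,v)|\lesssim\ww(a)^{1/4}.
\]
Fix such an outcome. With probability $1-O(\ell^{-k/2})$, we have $1\le\|S^j\|\le\ell$ for every $j<r$. In that case $|ty_v|\lesssim|t|\ell^{r-1}\ww(a)^{1/4}\le\theta_0^{1/4}$, so $|ty_v|\le1$ for small $\theta_0$. Consequently
\[
\sum_v(1-\cos ty_v)\gtrsim t^2\sum_vy_v^2\gtrsim\tau^2\mu^{r-1}\gtrsim\tau .
\]
Hence $\psi^g=\E\exp(-\lambda\sum_v(1-\cos ty_v))\lesssim\tau^{-k/(2r)}$, and Lemma \ref{l:sketch} gives \eqref{eq:short}.

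Let $\eta=\frac1{10}\min\{\gamma',\epsilon/(2r)\}$. If $\tau\le n^\eta$, then \eqref{eq:short} applies directly. Otherwise use Lemma \ref{l:thin} with $K=n^{10\eta}$ and $s=n^\eta/|t|$. Now $\Lambda$ is bounded. We obtain a restriction $a'$ with $|t|\|a'\|\asymp n^\eta$, $\cc(a')=o(\|a'\|^4)$ and $\ww(a')\lesssim n^{-10\eta}\|a'\|^4$. By \eqref{eq:short} with exponent $rA/\eta$, we get $\psi_a(t)\le\psi_{a'}(t)\lesssim n^{-rA}$. This suffices, because $\tau\le\|a\|/\|a\|_\infty\le n^{r/2}$.
\end{proof}

To prove (ii), we may assume $\epsilon<\gamma/2$. Put $h'=n^{\epsilon/2}\max|a_S|=o(\sigma)$. By \eqref{eq:psi} and Lemma \ref{l:arch}, $|\E e^{itF}|\lesssim(1+|t|\sigma)^{-2}$ for $|t|\le1/h'$. By the CLT and dominated convergence, the density of $F+h'Z$ is uniformly within $o(1/\sigma)$ of that of $\mathcal N$. The last paragraph of Section \ref{sec:complete} now gives (ii).

\subsection{Rational Frequencies}

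From now on the entries of $a$ are $0$ or $1$. Write $t=2\pi b/q+\beta$, with $b$ and $q\ge1$ coprime integers. We prove decay in $\beta$ and decay in $q$ separately.

\begin{lemma}\label{l:beta}
Fix $A>0$ and $0<\eta\le\gamma/4$. If $n$ is large, $q\le n^\eta$ and $|q\beta|\le2\pi n^{-\eta}$, then $\psi_a(t)\lesssim(1+|\beta|\|a\|)^{-A}$.
\end{lemma}

\begin{proof}
Keep each $v\in W_1$ with probability $q^{-2}$, and let $a'$ be the resulting restriction. Put $g_v=q\mathbf e_v$ if $v$ is kept, and $g_v=0$ otherwise. Since $1-\cos qy\le q^2(1-\cos y)$, condition \eqref{eq:levy} holds with $\ell=\lambda$. The form is integer valued, so $\psi^g=\psi_{a'}(qt)=\psi_{a'}(q\beta)$. By \eqref{eq:sample}, with probability at least $\frac12$ we have $\|a'\|\asymp\|a\|/q$ and $a'$ is regular with $\gamma'=\gamma/2$, uniformly in $q$. Apply Lemma \ref{l:arch} to $a'$ with exponent $2A$, and then Lemma \ref{l:sketch}.
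\end{proof}

\begin{lemma}\label{l:q}
For each $A>0$ there is $\eta>0$ such that, for large $n$ and $2\le q\le n^\eta$,
\[
\psi_a(t)\le q^{-A}(2+|\beta|\|a\|).
\]
\end{lemma}

\begin{proof}
Lower $\lambda$ to $\lambda'=\lambda q^{-A}$. The form then has $L^2$ norm at most $q^{-A}\|a\|$, so replacing $t$ by $2\pi b/q$ costs at most $q^{-A}|\beta|\|a\|$. It remains to prove the bound $2q^{-A}$ when $\beta=0$ and the time is $\lambda'$.

Fix an integer $k\ge4rA$ with $2^{k/(2r)}\ge r$, and put $m=k^{r-1}$. Fix $K$ with $(1-2^{-(r-1)m})^K\le\frac14$. Let $\ell=q^B$, where $B$ is a large constant depending on $k$ and $K$. Treat the first $r-1$ blocks as in \eqref{eq:matrix}, with $\mu=\lambda'/(k\ell)$. Write each coordinate of each $g^j_i$ as the product of a $2\mu$-lazy \emph{sign} and an independent fair \emph{bit} in $\{0,1\}$.

\smallskip\noindent\emph{Choosing the columns.}
Deleting $O(n^{\gamma/4})$ vertices removes a proportion $o(1)$ of the nonzero entries of $a$, and does not increase $\cc(a)$. So repeated use of Lemma \ref{l:dom} gives $\lfloor n^{\gamma/4}\rfloor$ vertex-disjoint diagonal families, each of size $Km$. Label the tuples in each family as $e_{h,I}$, with $h\in[K]$ and $I\in[k]^{r-1}$. Call a family \emph{active} if, for all $h$, $I$ and $j<r$, the sign of $g^j_{i_j}$ at the $j$th vertex of $e_{h,I}$ equals $+1$. The families are active independently, each with probability $\mu^{(r-1)Km}\ge q^{-O(1)}$. If $\eta$ is small enough, then with probability at least $\frac34$ there are at least $\ell/\lambda'$ active families.

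In that case choose an active family uniformly, and apply Lemma \ref{l:sketch} to the last block, using time $\ell$ and the coordinate vectors of the $Km$ last vertices of the family. Each vertex is chosen with probability at most $\lambda'/\ell$, so \eqref{eq:levy} holds. If there are too few active families, use zero vectors instead. Let $\mathsf M'$ be the resulting $m\times Km$ integer matrix of selected columns.

\smallskip\noindent\emph{Rank modulo a prime.}
We claim that for every prime $p$, the matrix $\mathsf M'$ has rank $m$ modulo $p$ with probability at least $\frac12$. The chosen family is independent of the bits. Let $x_{h,I,j}$ be the bit of $g^j_{i_j}$ at the $j$th vertex of $e_{h,I}$, and condition on everything except these bits. Give $x_{h,I,j}$ the weight of that vertex. Order monomials by degree, then by weight, and then lexicographically.

The entries of $\mathsf M'$ are integer polynomials in $x$ of degree at most $r-1$. By the definition of a diagonal family, the largest monomial in the column of $e_{h,I}$ is $\prod_{j<r}x_{h,I,j}$. It occurs only in row $I$, with coefficient $1$. So the determinant $Q_h$ of the $m$ columns with first label $h$ has leading term $\prod_{I,j}x_{h,I,j}$. For different $h$, these monomials involve disjoint variables.

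We now use the footprint argument. Let $\mathcal Z$ be the set of $0$--$1$ points at which all the $Q_h$ vanish modulo $p$. On $\mathcal Z$, a monomial divisible by the square of a variable, or by the leading term of some $Q_h$, is an $\mathbb F_p$-linear combination of smaller monomials. The remaining monomials therefore span all functions $\mathcal Z\to\mathbb F_p$. Their number is $(2^{(r-1)m}-1)^K$, and this bounds $|\mathcal Z|$. Thus $\P(x\in\mathcal Z)\le\frac14$, and the claim follows since $\frac34\cdot\frac34>\frac12$.

\smallskip\noindent\emph{The exponential sum.}
Let $q'$ be the product of the prime powers $p^\nu$ exactly dividing $q$ for which $\mathsf M'$ has rank $m$ modulo $p$. By the claim, $\E\log q'\ge\frac12\log q$. Modulo $q$, the walk $S(\ell)$ is within $qe^{-8\ell/q^2}$ of uniform in total variation. Only $(r-1)k+Km$ walks remain. So for large $B$ we may replace them all by uniform residues, at a total cost of at most $q^{-k}$.

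Averaging over the last block then leaves the probability that $(S^1\otimes\dots\otimes S^{r-1})\mathsf M'\equiv0\pmod q$. This event forces $S^1\otimes\dots\otimes S^{r-1}\equiv0\pmod{q'}$. So for each $p^\nu$ in $q'$, some vector $S^j$ vanishes modulo $p^{\lceil\nu/r\rceil}$. That has probability at most $rp^{-k\nu/r}\le p^{-k\nu/(2r)}$, independently for different primes. Hence $\psi^g\le2(q')^{-k/(2r)}$, and Lemma \ref{l:sketch} gives the bound $2q^{-k/(4r)}\le2q^{-A}$.
\end{proof}

We can now prove (iii). Take $A=2^{r+3}$, and let $\eta$ be admissible in both lemmas. By Dirichlet's theorem, every $t\in\R/2\pi\Z$ can be written as $2\pi b/q+\beta$ with $q\le n^\eta$ and $|q\beta|\le2\pi n^{-\eta}$. The geometric mean of the two bounds, together with \eqref{eq:psi}, gives
\[
|\E e^{itF}|\lesssim q^{-4}(1+|\beta|\sigma)^{-2}.
\]
For $q=1$ this is Lemma \ref{l:beta} alone. The bound is integrable in $\beta\sigma$ and summable over the fractions $b/q$ modulo $1$. Now fix $b$, $q$ and $\beta\sigma$. If $q\ge2$, then $\E e^{itF}\to0$, by Lemma \ref{l:q} with $A$ arbitrarily large. If $q=1$, then $\E e^{itF}\to e^{-(\beta\sigma)^2/2}$ by the CLT. Dominated convergence gives
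\[
\sigma\int_{-\pi}^\pi\big|\E e^{itF}-e^{-t^2\sigma^2/2}\big|\,dt\to0 .
\]
Since $\sigma\to\infty$, Fourier inversion yields (iii).\hfill$\Box$

\section{Discussion and Future Directions}\label{sec5}

We have not optimized the exponent $C$. Example \ref{ex1} shows that a logarithmic rate is needed for the uniform statements, but it says nothing about the summed statements \eqref{eq:TV} and Theorem \ref{T2}(a). It is natural to ask whether Theorem \ref{T2}(a) holds under $\delta(F)\to0$ and $h/M_r\to\infty$ alone.

A second problem is to extend Theorem \ref{T3}(iii) to statistics whose Hoeffding levels have very different sizes. This should extend Corollary \ref{cor}, for fixed $c$, to all degrees $d_n=o(n)$. The missing step is an analogue of Lemma \ref{l:beta} for $1/\sigma\ll|\beta|\ll1/\sigma_r$. Finally, Example \ref{ex3} suggests that when the top level is not Gaussian, the normal density should be corrected by a singular series. We leave the identification of that correction open.

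\end{document}
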